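\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ts}{\widetilde{\mathfrak{s}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Res}{\operatorname*{Res}}

\begin{document}

\title[Branched covers and the genus of fixed surfaces]{Seiberg--Witten invariants of cyclic branched covers and the genus of fixed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M \to X$ be a cyclic branched cover of $4$-manifolds of prime degree $p$, with $b_1(M)=0$ and $b_+(X)>0$. We compute the mod $p$ Seiberg--Witten invariant of every invariant spin$^c$-structure on $M$ from the invariants of $X$. The branch surface may have any number of components, of any genus and self-intersection. When $b_+(X)>1$ and the components have positive genus, the contributing basic classes of $X$ are those for which the adjunction inequality is an equality. In the reverse direction we obtain a Thom conjecture for fixed point sets: under mild hypotheses, a surface fixed by a smooth symmetry of prime order of a minimal symplectic $4$-manifold minimises genus in its homology class. Both results follow from an identification of the fixed part of the equivariant Bauer--Furuta invariant of $M$ with a Bauer--Furuta invariant of $X$.
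\end{abstract}

\maketitle

\section{Introduction}

How are the Seiberg--Witten invariants of a branched cover related to those of its base? Ruan and Wang \cite{ruwa} answered this mod $2$ for certain double covers branched along one surface of genus at least $2$ and non-negative square, and Park \cite{park} treated a torus of square zero. Baraglia \cite{bar2} obtained a mod $p$ formula for every prime degree $p$, provided that the branch locus is a union of spheres of negative square. In this paper we remove all restrictions on the branch surface. The resulting formula can also be read from the cover to the base, and it then constrains the fixed sets of smooth group actions.

All $4$-manifolds are closed, connected, oriented and smooth. For a spin$^c$-structure $\s$ on $X$ we write $c(\s)$ for its first Chern class and
\[
d(\s) = \tfrac14 \big( c(\s)^2 - 2\chi(X) - 3\sigma(X) \big)
\]
for the expected dimension. The invariant $SW(X,\s)$ is the integral over the moduli space of the top power of the point class. It is zero if $d(\s)$ is odd or negative.

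\subsection{Seiberg--Witten invariants of branched covers}\label{sec:introsw}

Let $p$ be prime, $\omega = e^{2\pi i/p}$ and $G = \langle \tau \rangle \cong \Z_p$. Suppose that $G$ acts smoothly on $M$, preserving orientation, and that its fixed set is a non-empty surface $F$. Let $\pi : M \to X = M/G$ be the quotient map and $\Sigma = \pi(F)$. We always assume $b_1(M)=0$. This holds, for instance, if $\Sigma$ is connected and $H_1(X;\Z)=0$ \cite{rok}. If $\tau$ preserves a spin$^c$-structure, then $F$ is orientable (Lemma \ref{lem:lifts}). So we orient the components $F_1,\dots,F_r$, and write $\Sigma_i = \pi(F_i)$ and $g_i$ for the genus.

A {\em weighted spin$^c$-structure} on $(X,\Sigma)$ is a pair $(\s,u)$, where $\s$ is a spin$^c$-structure on $X$ and $u = (u_1,\dots,u_r)$ with $u_i \in \{ 1-p, 3-p, \dots, p-1\}$. It induces a $G$-invariant spin$^c$-structure $\ts$ on $M$ with
\begin{equation}\label{equ:c1}
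c(\ts) = \pi^* c(\s) + \sum_i u_i [F_i].
\end{equation}
Every invariant $\ts$ is induced by exactly $p$ weighted spin$^c$-structures $(\s_j,u^j)$, $j \in \Z_p$. Their indexing is canonical up to a cyclic shift (Section \ref{sec:spinc}). Put
\[
n_j = \frac{c(\s_j)^2 - \sigma(X)}{8}, \qquad e = \prod_{1 \le k < p/2} k^{b_k} \in \Z_p^*,
\]
where $b_k$ is the dimension of the $\omega^k$-eigenspace of $\tau$ on $H^+(M) \otimes \mathbb{C}$. The $b_k$ are given by the explicit formula (\ref{equ:bk}). For odd $p$ we orient $H^+(M) = H^+(X) \oplus H^\perp$ using an orientation of $H^+(X)$ and the complex structure on $H^\perp$ for which $\tau$ has eigenvalues $\omega^k$, $1 \le k < p/2$.

\begin{theorem}\label{thm:main}
Let $\ts$ be a $G$-invariant spin$^c$-structure on $M$ with $d(\ts) = 2m \ge 0$. If $b_+(X) = 2\kappa - 1$ is odd, then
\[
SW(M,\ts) = e \sum_{j \in \Z_p} SW(X,\s_j) \, \Res_{x=-j} \frac{ x^m (x+j)^{\kappa-1} }{ \prod_{k \in \Z_p} (x+k)^{n_k} } \pmod p,
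\]
where the residues are taken in $\Z_p(x)$. If $b_+(X)$ is even and positive, then $SW(M,\ts) = 0 \pmod p$.
\end{theorem}

When $b_+(X)=1$, all invariants are to be computed in the chambers determined by a single ray in $H^+(X)$.

For surfaces of positive genus the formula has a simple geometric meaning.

\begin{definition}
A weighted spin$^c$-structure $(\s,u)$ is {\em extremal} if for each $i$ one of the following holds:
\begin{itemize}
\item[(a)] $u_i = \epsilon(p-1)$ with $\epsilon = \pm 1$, and $\epsilon\, c(\s) \cdot \Sigma_i + \Sigma_i^2 = 2g_i - 2$;
\item[(b)] $g_i = 1$ and $\Sigma_i^2 = c(\s) \cdot \Sigma_i = 0$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:pos}
Suppose that $b_+(X) > 1$ and $g_i > 0$ for all $i$. Then for every $G$-invariant $\ts$,
\[
SW(M,\ts) = \sum_{j \,:\, (\s_j,u^j) \text{ extremal}} (-1)^{\lambda_j} SW(X,\s_j) \pmod p,
\]
where $\lambda_j = \sum_{1 \le k < p/2} n_{j-k}$.
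\end{theorem}

\begin{corollary}\label{cor:conn}
Suppose that $b_+(X)>1$ and that $\Sigma$ is connected, of genus $g>0$, and not a torus of square zero. Then the invariant spin$^c$-structures $\ts$ with $SW(M,\ts) \neq 0 \pmod p$ correspond bijectively to the pairs $(\s,\epsilon)$, $\epsilon = \pm 1$, such that
\[
SW(X,\s) \neq 0 \pmod p, \qquad \epsilon\, c(\s) \cdot \Sigma + \Sigma^2 = 2g-2.
\]
Under this bijection $c(\ts) = \pi^*c(\s) + \epsilon(p-1)[F]$ and $SW(M,\ts) = \pm SW(X,\s) \pmod p$.
\end{corollary}

Thus the cover has an invariant mod $p$ basic class if and only if $\Sigma$ attains the adjunction bound for a mod $p$ basic class of $X$.

\begin{example}
The $p$-fold cover of an elliptic $K3$ surface branched along two fibres is $E(2p)$. The only basic class of $K3$ is zero, all $p^2$ choices of $u$ are extremal, and every $n_j$ equals $2$. So Theorem \ref{thm:pos} gives the Seiberg--Witten series $(t^{p-1} + t^{p-3} + \cdots + t^{1-p})^2$ mod $p$. This agrees with the known series $(t-t^{-1})^{2p-2}$.
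\end{example}

\begin{example}
Let $\Sigma \subset \mathbb{CP}^2$ be any smooth connected surface of degree $d$ and genus $(d-1)(d-2)/2$, where $p \mid d$ and $d(p-1) \ge 3p$. The right hand side of Theorem \ref{thm:main} is the same for $\Sigma$ as for an algebraic curve of degree $d$, whose cover is a K\"ahler surface with $b_+>1$. Hence the cover branched along $\Sigma$ has an invariant equal to $\pm 1$ mod $p$, however $\Sigma$ is knotted.
\end{example}

\subsection{Fixed surfaces}

A surface fixed by a symplectomorphism of finite order is symplectic, so it minimises genus by the symplectic Thom conjecture \cite{os}. We show that this conclusion survives for symmetries that are merely smooth.

\begin{theorem}\label{thm:fix}
Let $G$ act on $M$ as above, with $H_1(M;\Z_p)=0$ and $\dim H^+(M)^G > 1$. Let $\ts$ be an invariant spin$^c$-structure with $SW(M,\ts) \neq 0 \pmod p$. Assume that no spherical component of $F$ satisfies $|c(\ts) \cdot F_i| = -F_i^2 > 0$. Then $M/G$ has a Seiberg--Witten invariant which is non-zero mod $p$, and every component of $F$ satisfies
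\[
|c(\ts) \cdot F_i| + F_i^2 = 2g_i - 2.
\]
\end{theorem}

\begin{corollary}\label{cor:symp}
Let $M$ be a simply connected minimal symplectic $4$-manifold with canonical class $K$. Let $\tau$ be an orientation preserving diffeomorphism of prime order whose fixed set is a non-empty surface. Suppose that $\tau^*K = K$ and $\dim H^+(M)^\tau > 1$. Then every component $F_i$ of the fixed set is orientable, satisfies $|K \cdot F_i| + F_i^2 = 2g_i-2$, and has the least genus of any connected surface in its homology class.
\end{corollary}

No compatibility between $\tau$ and the symplectic form is assumed.

\begin{remark}
Our results have the following limits. They concern only invariant spin$^c$-structures and only residues mod $p$. Some such restriction is necessary, since homologous tori can have double covers with different Seiberg--Witten invariants \cite{fs2}. We do not treat isolated fixed points, although for $p = 2,3$ these can be removed by equivariant blow-ups before applying Theorem \ref{thm:main}. We also do not address the question raised in \cite{bar2} of an adjunction inequality for non-orientable surfaces.
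\end{remark}

\subsection{Method of proof}

The arguments in \cite{ruwa,park,bar2} cut along the circle bundles surrounding the branch surface. They depend on special features of those bundles, in \cite{bar2} on positive scalar curvature. We do not cut. Instead we prove the following.

\begin{theorem}\label{thm:bf}
Let $\ts$ be the $G$-equivariant spin$^c$-structure induced by $(\s,u)$. Then the restriction of the equivariant Bauer--Furuta invariant of $(M,\ts)$ to the $G$-fixed points equals the Bauer--Furuta invariant of $(X,\s)$. In particular, the Dirac operator on $G$-invariant spinors has index $(c(\s)^2 - \sigma(X))/8$.
\end{theorem}

Invariant configurations on $M$ are configurations on $X$ for a metric with cone angle $2\pi/p$ and a connection with holonomy around $\Sigma$. We smooth the cone and the connection at the same rate. The positive curvature created by the first smoothing dominates the flux created by the second exactly when $|u_i| \le p-1$. This gives estimates which are uniform down to the singular limit.

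Smoothing a cone of angle less than $2\pi$ with positive curvature is a familiar device; see for example \cite{lm}. Seiberg--Witten theory on such orbifolds was studied by LeBrun \cite{leb} for symplectic pairs, and Chen \cite{chen} compared the numerical invariants of $3$-orbifolds with those of the underlying manifolds. Theorem \ref{thm:main} follows from Theorem \ref{thm:bf} by Baraglia's localisation argument \cite{bar}, which refines work of Fang \cite{fang} and Nakamura \cite{nak}.

Theorems \ref{thm:main} and \ref{thm:bf} do not use the simple type property. The other results use the following known facts, in which $Z$ is a $4$-manifold with $b_1(Z)=0$, $b_+(Z)>1$ and $SW(Z,\s) \neq 0$.
\begin{itemize}
\item[(ST)] $d(\s)=0$. This is the simple type theorem of He, Li and Wang \cite[Corollary 1.3]{hlw}.
\item[(A)] If $S \subset Z$ is a connected oriented surface of genus $g>0$, then $|c(\s) \cdot S| + S^2 \le 2g-2$ \cite{km,mst}, \cite[Corollary 1.7]{os}. If $S$ is a sphere, then $|c(\s) \cdot S| + S^2 \le 0$, and $S^2<0$ unless $[S]$ is torsion \cite[Lemma 5.1]{fs}.
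\end{itemize}

\subsection{Structure of paper}

Section \ref{sec:top} contains the topology of the cover. In Section \ref{sec:mono} we put the monopole map in a form that needs only $L^2_1$ estimates. Section \ref{sec:cone} proves Theorem \ref{thm:bf}. We compute the Seiberg--Witten invariants in Section \ref{sec:sw} and study fixed surfaces in Section \ref{sec:fix}.

\section{Branched covers}\label{sec:top}

\subsection{Spin$^c$-structures}\label{sec:spinc}

\begin{lemma}\label{lem:lifts}
Suppose that $\tau$ preserves the isomorphism class of $\ts$. Then $\tau$ has a lift $\tau_0$ of order $p$ to the spinor bundles. Every lift of order $p$ is conjugate by a gauge transformation to exactly one of the lifts $\tau_j = \omega^{-j}\tau_0$, $j \in \Z_p$. Moreover, $F$ is orientable.
\end{lemma}
\begin{proof}
As $H^1(M;\Z)=0$, gauge transformations have logarithms. For any lift $\hat\tau$ we have $\hat\tau^p = e^{i\xi}$ with $\xi$ invariant, so $\tau_0 = e^{-i\xi/p}\hat\tau$ has order $p$. If $e^{i\xi}\tau_0$ has order $p$, then $\sum_k \xi \circ \tau^k$ is constant. Hence $\xi$ is a constant plus a function of the form $\xi' - \xi' \circ \tau$, and $e^{i\xi}\tau_0$ is conjugate to some $\tau_j$. The $\tau_j$ are distinguished by their action over a fixed point.

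For odd $p$, the rotation $\tau$ orients the normal bundle of $F$. For $p=2$, the lift acts over $F$ as Clifford multiplication by $\pm i\, e_3e_4$, where $e_3,e_4$ is an orthonormal basis of the normal plane. Requiring the sign to be positive orients that plane.
\end{proof}

Identify disjoint invariant neighbourhoods $\widetilde N_i$ of the $F_i$ with the disc bundles of radius $3$ in Hermitian line bundles $\widetilde\nu_i$, on which $\tau$ acts by $\omega^{\phi_i}$ with $\phi_i \in \Z_p^*$. The image $N_i = \pi(\widetilde N_i)$ is the disc bundle in $\nu_i = \widetilde\nu_i^{\,p}$, via $\pi(w) = |w|^{1-p}w^p$. This gives $X$ its smooth structure. We write $\rho$ for the radial coordinate in both bundles. Note that
\[
\pi^*[\Sigma_i] = p[F_i], \qquad \pi_*[F_i] = [\Sigma_i], \qquad \Sigma_i^2 = pF_i^2.
\]

Choose a metric on $F_i = \Sigma_i$ and a connection on $\widetilde\nu_i$. Then $\widetilde N_i$ and $N_i$ are almost complex, with canonical spin$^c$-structures $\ts_{can}$ and $\s_{can}$. Away from the zero sections, the vertical tangent bundles are trivialised by $\partial_\rho$. This identifies $\ts_{can}$ with $\pi^*\s_{can}$ equivariantly on $\widetilde N_i \setminus F_i$.

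Let $\ts$ be a $G$-equivariant spin$^c$-structure, that is, one with a chosen lift of order $p$. Over $M \setminus F$ it descends to $X^\circ = X \setminus \Sigma$. Over $\widetilde N_i$ it is $\ts_{can}$ tensored with an equivariant line bundle. Such a bundle can be written uniquely as
\[
\pi^*L_i \otimes \widetilde\nu_i^{\,\beta_i}, \qquad 0 \le \beta_i \le p-1,
\]
where $\beta_i$ is determined by the weight of the action over $F_i$. The unit tautological section of $\widetilde\nu_i$ over $\widetilde N_i \setminus F_i$ is invariant. It identifies the descended structure with $\s_{can} \otimes L_i$ on $N_i \setminus \Sigma_i$, and so extends it to a spin$^c$-structure $\s$ on $X$. Put $u_i = 2\beta_i + 1 - p$.

The construction can be reversed, so $\ts \mapsto (\s,u)$ is a bijection from equivariant spin$^c$-structures to weighted ones. Comparing determinant lines gives
\begin{equation}\label{equ:det}
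\det \ts = \pi^* \det \s \otimes \bigotimes_i \mathcal{O}(F_i)^{u_i},
\end{equation}
where $\mathcal{O}(F_i)$ is $\widetilde\nu_i$ on $\widetilde N_i$ and is trivialised off $F_i$ by the unit tautological section. This implies (\ref{equ:c1}).

If $\ts$ is only invariant, let $(\s_j,u^j)$ correspond to the lift $\tau_j$, and write $u^j_i = 2\beta^j_i + 1 - p$. Then
\begin{equation}\label{equ:shift}
\beta_i^{j+k} = \beta_i^j - k\phi_i^{-1} \pmod p, \qquad c(\s_{j+k}) = c(\s_j) - \sum_i \frac{u_i^{j+k} - u_i^j}{p} [\Sigma_i].
\end{equation}
The second equality holds in rational cohomology and follows from (\ref{equ:c1}).

\subsection{Eigenspaces and expected dimensions}

For $k \neq 0$ let $t_{ik} \in (0,1)$ be the fractional part of $k\phi_i^{-1}/p$. The $\omega^k$-eigenspace of $H^*(M;\mathbb{C})$ lies in degree $2$, so it has dimension $\chi(X) - \chi(\Sigma)$. By the $G$-signature theorem \cite{as}, the equivariant signature of $\tau^l$, $l \neq 0$, is $\sum_i \csc^2(\pi l\phi_i/p) F_i^2$. We have the identity
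\[
\sum_{l=1}^{p-1} \frac{1 - \cos(2\pi a l/p)}{\sin^2(\pi l/p)} = 2a(p-a), \qquad 0 \le a \le p.
\]
It follows that the eigenspace has signature $\sigma(X) - 2\sum_i t_{ik}(1-t_{ik})\Sigma_i^2$. Therefore
\begin{equation}\label{equ:bk}
b_k = \frac{\chi(X) + \sigma(X) - \chi(\Sigma)}{2} - \sum_i t_{ik}(1-t_{ik}) \Sigma_i^2.
\end{equation}
Summing over eigenspaces gives
\[
\chi(M) = p\chi(X) - (p-1)\chi(\Sigma), \qquad \sigma(M) = p\sigma(X) - \frac{p^2-1}{3p}\Sigma^2.
\]
Together with (\ref{equ:c1}) this proves the next lemma.

\begin{lemma}\label{lem:dim}
If $(\s,u)$ induces $\ts$, then $d(\ts) = p\, d(\s) + \sum_i \gamma_i$, where
\begin{align}
4\gamma_i &= 2u_i\, c(\s) \cdot \Sigma_i + \frac{u_i^2 + p^2 - 1}{p} \Sigma_i^2 + 2(p-1)\chi(\Sigma_i) \label{equ:gx} \\
&= 2u_i\, c(\ts) \cdot F_i + (p^2 - 1 - u_i^2) F_i^2 + 2(p-1)\chi(F_i). \label{equ:gm}
\end{align}
\end{lemma}

\section{The monopole map}\label{sec:mono}

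Consider an equivariant map $\mu = \ell + c : \mathcal{H} \to \mathcal{H}'$ of Hilbert spaces, for the group $S^1$ or $S^1 \times G$. Call it {\em admissible} if $\ell$ is linear and Fredholm, $c$ is continuous and takes bounded sets to relatively compact sets, and $\mu^{-1}(0)$ is bounded.

Take a ball $B$ with $\mu^{-1}(0)$ in its interior. Then $\|\mu\| \ge \delta > 0$ on $\partial B$. Let $V' \subset \mathcal{H}'$ be a finite-dimensional invariant subspace which is transverse to $\ell$ and passes within $\delta/2$ of every point of $c(B)$. Put $V = \ell^{-1}(V')$. Then $\ell + \mathrm{pr}_{V'}c$ is a map of pairs $(B \cap V, \partial B \cap V) \to (V', V' \setminus 0)$. Its stable homotopy class $[\mu]$ is independent of the choices; see \cite[\textsection 2]{bf}. The class is constant in a family for which $\ell$ is norm continuous, $c$ is jointly continuous and compact, and the zero sets are uniformly bounded.

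Let $Z$ be a Riemannian $4$-manifold with $b_1(Z)=0$, with a spin$^c$-structure and a connection $A$ on its determinant line. Write $D$ for the Dirac operator and a dot for Clifford multiplication. Let $q(\psi)$ be the imaginary self-dual form which acts on $S^+$ as $\psi\psi^* - |\psi|^2/2$. The Bauer--Furuta invariant is the class of
\[
(a,\psi) \mapsto \big( D\psi + a \cdot \psi, \; d^+a - q(\psi) + \tfrac12 F_A^+ \big), \qquad d^*a = 0,
\]
defined on $L^2_k$ configurations with $k$ large.

Choose $C_0 \ge 1$ such that the Lichnerowicz term satisfies
\begin{equation}\label{equ:lich}
\tfrac14 \mathrm{scal} + \tfrac12 F_A \ge -C_0
\end{equation}
as an endomorphism of $S^+ \oplus S^-$. Fix a smooth function $\zeta : [0,\infty) \to (0,1]$ equal to $1$ on $[0,3C_0]$, with $t\zeta(t)$ non-decreasing and eventually constant. The truncation $\hat q(\psi) = \zeta(|\psi|^2) q(\psi)$ is bounded and Lipschitz. Let $P$ be the projection to the space $H^+$ of imaginary harmonic self-dual forms. Let $T\eta$ be the unique $1$-form with $d^*T\eta = 0$ and $d^+T\eta = \eta - P\eta$. Define
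\begin{equation}\label{equ:mu}
\mu : L^2_1(S^+) \to L^2(S^-) \oplus H^+, \qquad \mu(\psi) = \big( D\psi + (T\hat q(\psi)) \cdot \psi, \; -P\hat q(\psi) \big).
\end{equation}

\begin{lemma}\label{lem:red}
The map $\mu$ is admissible, its zeros satisfy $|\psi|^2 \le 2C_0$, and $[\mu]$ is the Bauer--Furuta invariant. The same holds $G$-equivariantly if $G$ preserves all the data.
\end{lemma}
\begin{proof}
A bounded sequence $\psi_n$ in $L^2_1$ subconverges in $L^2$. Then $\hat q(\psi_n)$ subconverges in every $L^s$, $s<\infty$, and $T\hat q(\psi_n)$ subconverges in $C^0$. So the non-linear part of $\mu$ is continuous and compact.

At a zero, $a = T\hat q(\psi)$ satisfies $d^+a = \hat q(\psi)$ and $D\psi + a\cdot\psi = 0$. Both $a$ and $\psi$ are smooth by elliptic regularity. At a positive maximum of $|\psi|$ the Lichnerowicz formula gives $\zeta(|\psi|^2)|\psi|^2 \le 2C_0$. Hence $|\psi|^2 \le 2C_0$, and the zeros are bounded in every Sobolev norm.

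Starting from the usual monopole map, make four linear homotopies in turn:
\begin{itemize}
\item[(1)] remove the term $F_A^+/2$;
\item[(2)] replace $q$ by $\hat q$;
\item[(3)] replace $a$ by $T\hat q(\psi)$ in the Dirac equation;
\item[(4)] remove $(1-P)\hat q(\psi)$ from the curvature equation.
\end{itemize}
The maximum principle bounds the zeros during (1) and (2). The zeros do not change during (3), and during (4) only their $a$-component is rescaled. The final map is the product of $\mu$ with the isomorphism $d^+ : \ker d^* \to (H^+)^\perp$.

It remains to compare the $L^2_k$ and $L^2_1$ versions of $\mu$. Approximate both using the eigenspaces of $DD^*$ with eigenvalue at most $\Lambda$. The finite-dimensional maps are the same, and only the balls differ. The spectral projections are uniformly bounded on each Sobolev space. So bootstrapping bounds, in $L^2_{k+1}$, all zeros of the approximations that lie in either ball. As $\Lambda \to \infty$ these zeros subconverge to zeros of $\mu$, and thus lie in the interior of both balls. Hence the two classes agree. Every step is equivariant.
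\end{proof}

\section{Smoothing the cone}\label{sec:cone}

In this section we prove Theorem \ref{thm:bf}. The letter $C$ denotes constants independent of the parameter $\ep \in [0,1]$.

\subsection{Metrics and connections}

We describe the construction near one component and omit the index $i$. Choose the connection on $\widetilde\nu$ to have constant curvature. Let $\widetilde\theta$ and $\theta$ be the connection forms on the circle bundles of $\widetilde\nu$ and $\nu$. Then $\pi^*\theta = p\widetilde\theta$, and $d\theta = k\, \mathrm{vol}_\Sigma$ for a constant $k$.

Give $M$ an invariant metric equal to $g_\Sigma + d\rho^2 + \rho^2\widetilde\theta^2$ on $\widetilde N$. It descends to a metric $g_0$ on $X^\circ$. Choose smooth functions $\varphi$ and $\varrho$ on $[0,\infty)$ as follows. The function $\varphi$ is concave, equal to $t$ near $0$, and constant for $t \ge 1$. The function $\varrho$ takes values in $[0,1]$, equals $1$ on $[0,1]$, and vanishes for $t \ge 2$. For $\ep > 0$ put
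\[
f_\ep(\rho) = \frac{\rho}{p} + \Big(1 - \frac1p\Big) \ep\, \varphi(\rho/\ep) \varrho(\rho), \qquad h_\ep(\rho) = \big(1 - \varphi'(\rho/\ep)\big) \varrho(\rho),
\]
and put $f_0 = \rho/p$ and $h_0 = \varrho$. Let $A$ be a connection on $\det\s$ which over $N$ is pulled back from $\Sigma$. On $N$ define
\[
g_\ep = g_\Sigma + d\rho^2 + f_\ep^2\theta^2, \qquad A_\ep = A + \frac{iu}{p} h_\ep \theta,
\]
and use $g_0$ and $A$ away from the branch neighbourhoods.

For $\ep>0$ the pair $(g_\ep,A_\ep)$ is smooth on $X$, since $f_\ep = \rho$ and $h_\ep=0$ near $\Sigma$. For $\ep=0$ we have $\pi^*A_0 = \pi^*A + iu\varrho\,\widetilde\theta$, which by (\ref{equ:det}) is a smooth invariant connection on $\det\ts$. At $\ep=0$, sections and operators will always mean $G$-invariant ones on $M$, with integrals taken over $X^\circ$. Since $\rho/p \le f_\ep \le \rho$, the metrics $g_\ep$ are uniformly equivalent.

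\begin{lemma}\label{lem:curv}
The curvature operator of $g_\ep$ is bounded below by $-C$, and (\ref{equ:lich}) holds for $(g_\ep,A_\ep)$ with $C_0$ independent of $\ep$.
\end{lemma}
\begin{proof}
Outside $\{\rho \le 1\}$ all the data are uniformly bounded. Inside, write $f=f_\ep$ and $h = h_\ep$. Use an orthonormal coframe $e^1,e^2$ on $\Sigma$, together with $e^3 = d\rho$ and $e^4 = f\theta$. The non-zero Levi-Civita connection forms are
\[
\omega^1_2 = \omega_\Sigma - \tfrac{kf}{2}e^4, \qquad \omega^4_1 = \tfrac{kf}{2}e^2, \qquad \omega^4_2 = -\tfrac{kf}{2}e^1, \qquad \omega^4_3 = \tfrac{f'}{f}e^4.
\]
In the quadratic part of the curvature, $\omega^4_3$ is always multiplied by a form containing a factor $f$. As $f$ and $f'$ are uniformly bounded, the curvature tensor is
\[
K\, e^{34} \otimes e^{34} + O(1), \qquad K = -f''/f \ge 0.
\]
This proves the first claim and gives $\mathrm{scal} = 2K + O(1)$.

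On this region $K = (1-1/p)h'/f$. So
\[
F_{A_\ep} = \frac{iu}{p-1} K\, e^{34} + O(1).
\]
Clifford multiplication by $ie^{34}$ has eigenvalues $\pm 1$. Therefore
\[
\tfrac14 \mathrm{scal} + \tfrac12 F_{A_\ep} \ge \frac K2 \Big( 1 - \frac{|u|}{p-1} \Big) - C \ge -C. \qedhere
\]
\end{proof}

\subsection{Continuity of the linear operators}

Over $X^\circ$, identify the tangent bundles for different $\ep$ by matching the coframes $e^1,\dots,e^4$. The bundles of spinors and forms, and the algebraic operations on them, then do not depend on $\ep$. The volume forms are $w_\ep\, \mathrm{vol}_{g_0}$, where $1 \le w_\ep \le p$. Multiplication by $w_\ep^{1/2}$ identifies all the $L^2$ spaces unitarily. These multiplication operators and their inverses are uniformly bounded and strongly continuous in $\ep$ on each $L^s$, $s < \infty$. We make these identifications without further comment.

Let $D_\ep$ be the Dirac operator, and let
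\[
\delta_\ep = d^* + \sqrt2\, d^+ : \Omega^1 \to \Omega^0 \oplus \Omega^+.
\]
The symbol of $\delta_\ep$ at a unit covector is an isometry. Let $\D_\ep$ be either of the self-adjoint operators $D_\ep + D_\ep^*$ and $\delta_\ep + \delta_\ep^*$, complexified if necessary, with domain $L^2_1$. Lemma \ref{lem:curv} and the Weitzenb\"ock formulas give
\begin{equation}\label{equ:gard}
\|\nabla v\|_2 \le \|\D_\ep v\|_2 + C\|v\|_2.
\end{equation}
The Sobolev inequality for functions holds uniformly in $\ep$. So Kato's inequality gives
\begin{equation}\label{equ:l4}
\|v\|_4 \le C\big( \|\D_\ep v\|_2 + \|v\|_2 \big).
\end{equation}

\begin{lemma}\label{lem:res}
Let $\ep_n \to \ep$ in $[0,1]$.
\begin{itemize}
\item[(1)] If $v_n$ and $\D_{\ep_n}v_n$ are bounded in $L^2$, then $v_n$ subconverges in $L^2$.
\item[(2)] $(\D_{\ep_n} \pm i)^{-1} \to (\D_\ep \pm i)^{-1}$ in operator norm.
\end{itemize}
\end{lemma}
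\begin{proof}
On compact subsets of $X^\circ$ the coefficients converge smoothly, so (\ref{equ:gard}) and Rellich's lemma give subconvergence there. By (\ref{equ:l4}) and H\"older's inequality, the integral of $|v_n|^2$ over $\{\rho \le t\}$ is at most $Ct$. This proves (1).

The surfaces $\Sigma$ and $F$ have codimension $2$. Logarithmic cut-off functions therefore show that $C^\infty_c(X^\circ)$ is dense in the domain of $\D_\ep$, including when $\ep=0$. Write $R_n$ and $R$ for the resolvents at either sign. For $v \in C_c^\infty(X^\circ)$,
\[
R_n(\D_\ep \pm i)v - v = R_n(\D_\ep - \D_{\ep_n})v \to 0.
\]
Hence $R_n \to R$ and $R_n^* \to R^*$ strongly.

Now let $y_n$ converge weakly to $y$. The strong convergence of $R_n^*$ shows that $R_ny_n$ converges weakly to $Ry$. By (1), it converges in norm. Since $R$ is compact, $Ry_n \to Ry$ as well. Thus $(R_n - R)y_n \to 0$ for every weakly convergent sequence, which proves (2).
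\end{proof}

Let $\Gamma_\ep \subset L^2(S^+) \oplus L^2(S^-)$ be the graph of $D_\ep$. The projection to $\Gamma_\ep$ is a combination of resolvents, so it is norm continuous in $\ep$.

The kernel of $\delta_\ep + \delta_\ep^*$ has dimension $1 + b_+(X)$ for every $\ep$. For $\ep = 0$ this is because $H^*(M;\mathbb{R})^G = H^*(X;\mathbb{R})$. By Lemma \ref{lem:res}, the non-zero eigenvalues then stay uniformly away from zero. So the kernel projection and the Green's operator are norm continuous. In particular, the operators $P_\ep$ and $T_\ep$ of Section \ref{sec:mono} are norm continuous on $L^2$.

Pairing with closed forms on $X$ shows that the spaces $H^+_\ep$ give a continuous path of maximal positive subspaces of $H^2(X;\mathbb{R})$. Thus homology orientations and chambers for different $\ep$ correspond in the usual way.

The estimate (\ref{equ:l4}) is just too weak to control the non-linear term, and we improve it once.

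\begin{lemma}\label{lem:l8}
$\|T_\ep\eta\|_8 \le C\|\eta\|_\infty$.
\end{lemma}
\begin{proof}
Let $\|\eta\|_\infty \le 1$ and $a = T_\ep\eta$. We have $\|a\|_2 \le C$. Applying (\ref{equ:l4}) to $P_\ep\eta$ gives $\|\delta_\ep a\|_4 \le C$, and applying it to $a$ gives $\|a\|_4 \le C$.

For each fixed $\ep$, elliptic regularity puts $a$ in $L^s_1$ for all $s<\infty$. So $b = |a|a$ lies in $L^2_1$. Put $Y = \big\| |a|\, d|a| \big\|_2$. Pointwise,
\[
|\delta_\ep b| \le |a|\,|\delta_\ep a| + |a|\, \big|d|a|\big|.
\]
Kato's inequality and (\ref{equ:gard}) now give
\[
2Y = \big\| d|b| \big\|_2 \le \|\nabla b\|_2 \le \|a\|_4 \|\delta_\ep a\|_4 + Y + C\|a\|_4^2.
\]
Hence $Y \le C$. So the function $|a|^2$ is bounded in $L^2_1$, and therefore in $L^4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bf}}

Use the constant $C_0$ of Lemma \ref{lem:curv} to choose one truncation $\hat q$ for all $\ep$. Formula (\ref{equ:mu}) defines maps
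\[
\mu_\ep : \Gamma_\ep \to L^2(S^-) \oplus H^+_\ep.
\]
By Lemma \ref{lem:red}, $[\mu_1]$ is the Bauer--Furuta invariant of $(X,\s)$. The map $\mu_0$ is the restriction to $G$-fixed points of the map (\ref{equ:mu}) for $(M,\ts)$. A $G$-equivariant finite-dimensional approximation restricts to an approximation of $\mu_0$. So $[\mu_0]$ is the fixed part of the equivariant Bauer--Furuta invariant of $(M,\ts)$. We must show that $[\mu_0] = [\mu_1]$.

Trivialise the bundles $\Gamma_\ep$ and $H^+_\ep$ over $[0,1]$ by norm continuous families of isometries, complex linear in the first case. The linear part of $\mu_\ep$ is the projection $\Gamma_\ep \to L^2(S^-)$. It is a norm continuous family of Fredholm operators, which already proves the statement about the index.

For the non-linear part, let $\ep_n \to \ep$ and let $\psi_n \in \Gamma_{\ep_n}$ be bounded. By Lemma \ref{lem:res}, after passing to a subsequence, $\psi_n$ converges in $L^2$ to some $\psi \in \Gamma_\ep$. It is bounded in $L^4$, so it converges in $L^3$. The forms $\hat q(\psi_n)$ are uniformly bounded and converge in $L^2$ to $\hat q(\psi)$. Hence $P_{\ep_n}\hat q(\psi_n) \to P_\ep \hat q(\psi)$, and $a_n = T_{\ep_n}\hat q(\psi_n)$ converges in $L^2$ to $a = T_\ep\hat q(\psi)$. By Lemma \ref{lem:l8}, $a_n$ is bounded in $L^8$, so it converges in $L^6$. Therefore $a_n \cdot \psi_n \to a \cdot \psi$ in $L^2$. The non-linear part is thus jointly continuous and compact.

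Finally, every zero of every $\mu_\ep$ satisfies $|\psi|^2 \le 2C_0$, by Lemma \ref{lem:red} applied on $X$ or on $M$. It also satisfies $D_\ep\psi = -(T_\ep\hat q(\psi)) \cdot \psi$. So the zeros are uniformly bounded in $\Gamma_\ep$, and $[\mu_\ep]$ is constant. \qed

\section{Seiberg--Witten invariants}\label{sec:sw}

\subsection{Localisation}

We prove Theorem \ref{thm:main}. The argument is that of \cite[Theorem 6.12]{bar}, and we include it to fix the signs. Cohomology has $\Z_p$ coefficients, and $v \in H^2_G(pt)$ is the Chern class of the character $\tau \mapsto \omega$.

Let $G$ act on spinors through $\tau_0$. Take an equivariant finite-dimensional approximation of the map (\ref{equ:mu}) on $M$,
\[
f : B \to V' \oplus H^+(M),
\]
where $B$ is a ball in $V$ and $V,V'$ are complex representations. Let $V_k$ and $V'_k$ be the $\omega^k$-eigenspaces. These are the subspaces fixed by $\tau_k$. By Theorem \ref{thm:bf}, the restriction of $f$ to $B \cap V_k$ represents the Bauer--Furuta invariant of $(X,\s_k)$, and $\dim V_k - \dim V'_k = n_k$. Here we use that the fixed part does not depend on the invariant reference connection.

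Choose a small non-zero $\eta \in H^+(M)^G$, in the given ray if $b_+(X)=1$. Then $f - \eta$ does not vanish at the origin or on $\partial B$. So it defines an equivariant section, with compact zero set, of
\[
(\mathcal{O}(1) \otimes V') \oplus H^+(M) \longrightarrow W = (\mathrm{int}\, B \setminus 0)/S^1 \cong \mathbb{P}(V) \times \mathbb{R}.
\]
Let $\mathbf{e} \in H^*_{G,c}(W)$ be its localised Euler class, and let $x = c_1^G(\mathcal{O}(1))$. The integral $\int_W x^m \mathbf{e}$ lies in $H^0_G(pt) = \Z_p$. Forgetting the action identifies it with $SW(M,\ts)$ mod $p$, by the comparison of Bauer--Furuta and Seiberg--Witten invariants \cite[Proposition 3.3]{bf}, \cite[Theorem 2.24]{bako}.

The fixed set of $G$ in $W$ is the union of the $W_j = \mathbb{P}(V_j) \times \mathbb{R}$. On $W_j$ we have $x = y - jv$, where $y$ is the ordinary hyperplane class. The normal bundle of $W_j$ has Euler class $\prod_{k \neq j}(x+kv)^{\dim V_k}$. Over $W_j$ the section takes values in the fixed subbundle $(\mathcal{O}(1) \otimes V'_j) \oplus H^+(X)$. Write $\mathbf{e}_j$ for its localised Euler class as a section of that subbundle. Then
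\[
\mathbf{e}|_{W_j} = \mathbf{e}_j \cdot e_G(H^\perp) \prod_{k \neq j}(x+kv)^{\dim V'_k},
\]
where $e_G(H^\perp) = e\, v^{\dim H^\perp/2}$. For $p=2$ we read $v^{1/2}$ as the generator of $H^1_G(pt)$. The localisation formula, with $v$ set equal to $1$, gives
\[
SW(M,\ts) = e \sum_j \int_{W_j} \mathbf{e}_j\, (y-j)^m \prod_{k \neq j} (y+k-j)^{-n_k} \pmod p.
\]
Now $\int_{W_j} \mathbf{e}_j\, y^l$ equals $SW(X,\s_j)$ if $2l = 2n_j - b_+(X) - 1$, and is zero otherwise. If $b_+(X)$ is even, every term vanishes. If $b_+(X) = 2\kappa-1$, the $j$-th integral is $SW(X,\s_j)$ times the coefficient of $y^{n_j-\kappa}$ in the power series multiplying $\mathbf{e}_j$. This coefficient is the residue in the statement. \qed

\subsection{Surfaces of positive genus}

\begin{lemma}\label{lem:neg}
Let $b_+(X)>1$, $SW(X,\s) \neq 0$ and $g_i>0$. Then $\gamma_i \le 0$, with equality if and only if (a) or (b) holds for $i$.
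\end{lemma}
\begin{proof}
Omit the index and put $\chi = \chi(\Sigma_i)$ and $c = c(\s) \cdot \Sigma_i$. By (A), the quantity $\Delta = -\chi - \Sigma^2 - |c|$ is non-negative. Rearranging (\ref{equ:gx}) gives
\[
4\gamma = 2\big(uc - |uc|\big) - 2|u|\Delta + \big(p-1-|u|\big) \Big( 2\chi + \frac{p+1-|u|}{p} \Sigma^2 \Big).
\]
We have $\chi \le 0$, $\Sigma^2 \le -\chi$ and $0 < (p+1-|u|)/p \le 3/2$. So the last bracket is negative, unless $\chi = \Sigma^2 = 0$. In that case $c = \Delta = 0$, which is (b), and $\gamma=0$. Otherwise all three terms are non-positive. They all vanish exactly when $|u| = p-1$, $\Delta=0$ and $uc \ge 0$. Given (A), this is equivalent to (a).
\end{proof}

\begin{lemma}\label{lem:sign}
If $(\s_j,u^j)$ is extremal and $d(\s_j)=0$, then $n_{j+k} + n_{j-k} = b_k$ for all $k \neq 0$.
\end{lemma}
\begin{proof}
Components of type (b) contribute nothing to the sums below. For a component of type (a) with sign $\epsilon_i$, the weight $\beta_i^j$ is $0$ or $p-1$. By (\ref{equ:shift}), the coefficients of $[\Sigma_i]$ in the two classes $c(\s_{j \pm k}) - c(\s_j)$ are $2\epsilon_i t_{ik}$ and $2\epsilon_i(1-t_{ik})$, in some order. Hence
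\begin{align*}
n_{j+k} + n_{j-k} &= 2n_j + \sum_i \Big( \frac{\epsilon_i\, c(\s_j) \cdot \Sigma_i + \Sigma_i^2}{2} - t_{ik}(1-t_{ik})\Sigma_i^2 \Big) \\
&= 2n_j - \frac{\chi(\Sigma)}{2} - \sum_i t_{ik}(1-t_{ik})\Sigma_i^2.
\end{align*}
Since $d(\s_j)=0$, we have $2n_j = (\chi(X)+\sigma(X))/2$. Now compare with (\ref{equ:bk}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Suppose that $SW(X,\s_j) \neq 0$. Then $d(\s_j)=0$ by (ST). Lemmas \ref{lem:dim} and \ref{lem:neg} give $d(\ts) \le 0$, with equality exactly when $(\s_j,u^j)$ is extremal.

It follows that both sides of the formula vanish mod $p$ if $d(\ts) \neq 0$. Indeed, the right hand side has no non-zero term. The left hand side vanishes by definition or by Theorem \ref{thm:main}.

If $d(\ts)=0$, then every $j$ with $SW(X,\s_j) \neq 0$ is extremal and has $n_j = \kappa$. The pole at $x=-j$ in Theorem \ref{thm:main} is then simple, so $SW(X,\s_j)$ appears with coefficient $e\prod_{k \neq 0} k^{-n_{j+k}}$. This is $1$ for $p=2$. For odd $p$, Lemma \ref{lem:sign} shows that it equals
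\[
\prod_{1 \le k < p/2} k^{b_k}\, k^{-n_{j+k}} (-k)^{-n_{j-k}} = (-1)^{\lambda_j}. \qedhere
\]
\end{proof}

We record how condition (a) looks on $M$. If $u_i = \epsilon(p-1)$, then (\ref{equ:c1}) gives
\begin{equation}\label{equ:updown}
\epsilon\, c(\ts) \cdot F_i + F_i^2 = \epsilon\, c(\s) \cdot \Sigma_i + \Sigma_i^2.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:conn}]
It suffices to show that the sum in Theorem \ref{thm:pos} has at most one non-zero term. By (\ref{equ:shift}) the weights $u^j$ are distinct. So two non-zero terms would satisfy (a) with opposite signs $\epsilon$. Then (\ref{equ:updown}) gives $c(\ts) \cdot F = 0$ and $F^2 = 2g-2 \ge 0$. For either term it follows that $\epsilon\, c(\s) \cdot \Sigma = -(p-1)F^2$. On the other hand, (a) and (A) together give $\epsilon\, c(\s) \cdot \Sigma \ge 0$. Hence $F^2=0$ and $g=1$, which was excluded.
\end{proof}

\section{Fixed surfaces}\label{sec:fix}

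\begin{lemma}\label{lem:tors}
If $H_1(M;\Z_p)=0$ and $[F_i]$ is torsion, then $F = F_i$.
\end{lemma}
\begin{proof}
As there is a fixed point, $\pi_1(M) \to \pi_1(X)$ is onto. So $H_1(X;\Z_p)=0$, and the torsion class $[\Sigma_i]$ is divisible by $p$. Hence there is a homomorphism $\alpha : \pi_1(X \setminus \Sigma_i) \to \Z_p$ taking the meridian to $1$.

The pullback of $\alpha$ to $M \setminus F_i$ kills the meridian of $F_i$. It therefore extends to $M$, and so vanishes. Thus the restriction of $\alpha$ to $\pi_1(X^\circ)$ is a non-zero multiple of the character defining the cover. That character is non-zero on the meridian of every component, whereas $\alpha$ vanishes on the meridians of components other than $\Sigma_i$. So there are no others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fix}]
The hypotheses give $b_1(M)=0$ and $b_+(X)>1$. By Theorem \ref{thm:main}, $\ts$ is induced by a pair $(\s,u)$ with $SW(X,\s) \neq 0 \pmod p$. Applying (ST) to $X$ and to $M$, Lemma \ref{lem:dim} gives $\sum_i \gamma_i = 0$.

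If $g_i>0$, then $\gamma_i \le 0$ by Lemma \ref{lem:neg}.

Suppose that $F_i$ is a sphere. If $[F_i]$ were torsion, then $F = F_i$ by Lemma \ref{lem:tors}, and $\sum_i \gamma_i = p-1$, which is false. So $F_i^2 = -l < 0$ and $|c(\ts) \cdot F_i| \le l$ by (A). Equality is excluded by hypothesis, and $c(\ts)$ is characteristic. Therefore $|c(\ts) \cdot F_i| \le l-2$, and in particular $l \ge 2$. Substituting into (\ref{equ:gm}) gives
\[
4\gamma_i \le \big(p-1-|u_i|\big) \big( 4 - l(p+1+|u_i|) \big) \le 0.
\]
The second factor is negative. So $\gamma_i = 0$ forces $|u_i| = p-1$ and $|c(\ts) \cdot F_i| = l-2$.

Thus every $\gamma_i$ is non-positive, and hence zero. For spheres this is the required equality. If $g_i>0$, then (a) or (b) holds by Lemma \ref{lem:neg}. In case (b), $c(\ts) \cdot F_i = F_i^2 = 0$. In case (a), equation (\ref{equ:updown}) gives $\epsilon\, c(\ts) \cdot F_i + F_i^2 = 2g_i-2$. Then (A) on $M$ shows that $\epsilon\, c(\ts) \cdot F_i = |c(\ts) \cdot F_i|$.
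\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:symp}]
Let $\ts$ be the canonical spin$^c$-structure. It is invariant because $M$ is simply connected and $\tau^*K=K$, and $SW(M,\ts) = \pm 1$ \cite{tau1}.

We first show that $M$ contains no sphere $S$ with $|K \cdot S| = -S^2 > 0$. Orient such a sphere so that $c(\ts) \cdot S = -S^2$. The twist of $\ts$ by $[S]$ has expected dimension zero, so it has invariant $\pm 1$; see \cite{fs} or \cite[\textsection 3.2]{bar2}. By Taubes' theorem \cite{tau2}, $[S]$ is then represented by a $J$-holomorphic curve for every compatible $J$. As $M$ is minimal, for generic $J$ every irreducible curve has non-negative square. Positivity of intersections gives $S^2 \ge 0$, a contradiction.

Theorem \ref{thm:fix} therefore applies and gives $|K \cdot F_i| + F_i^2 = 2g_i-2$. By (A), $F_i$ minimises genus if $g_i \ge 2$. There is nothing to prove if $g_i = 0$.

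Suppose that $g_i=1$ and $[F_i]$ is represented by a sphere. By the second paragraph and (A), this forces $[F_i]=0$. Then $F=F_i$ by Lemma \ref{lem:tors}. The quotient $X$ is simply connected and $[\Sigma]=0$, so all the $\s_j$ coincide by (\ref{equ:shift}). All the pairs $(\s_j,u^j)$ are extremal, and the signs $(-1)^{\lambda_j}$ agree. Theorem \ref{thm:pos} expresses $SW(M,\ts)$ mod $p$ as a sum of $p$ equal terms. This contradicts $SW(M,\ts) = \pm 1$.
\end{proof}

\end{document}
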